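\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathbf k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\Qp}{\mathtt Q^+}
\newcommand{\fp}{\mathfrak p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Proj}{\operatorname{Proj}}
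\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HOM}{\operatorname{HOM}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ire}{I^{\rm re}}
\newcommand{\Iim}{I^{\rm im}}
\newcommand{\tV}{\widetilde V}
\newcommand{\bnum}{\begin{enumerate}[\rm(i)]}
\newcommand{\ee}{\end{enumerate}}

\begin{document}

\title[Cyclotomic categorification for Borcherds-Cartan data]
{Cyclotomic categorification for arbitrary Borcherds-Cartan data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{categorification, Khovanov-Lauda-Rouquier algebras, cyclotomic
quotient, quantum generalized Kac-Moody algebras, global basis}

\begin{abstract}
Let $V(\Lambda)$ be an irreducible integrable highest weight module over a
quantum generalized Kac-Moody algebra. We construct a cyclotomic
Khovanov-Lauda-Rouquier algebra that categorifies $V(\Lambda)$ over any field,
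with no restriction on the diagonal entries $a_{ii}$. For symmetric data over
$\mathbb C$, its indecomposable projective modules give the lower global basis.
We also determine the Grothendieck groups of the cyclotomic algebras of Kang,
Kashiwara and Oh when some $a_{ii}$ vanish.
\end{abstract}

\maketitle

\section*{Introduction}

The algebras $R$ of Khovanov-Lauda and Rouquier \cite{KL09,KL11,R08} categorify
the negative half of a quantum Kac-Moody algebra. Their cyclotomic quotients
$R^\Lambda$ categorify the modules $V(\Lambda)$, by theorems of Kang-Kashiwara
\cite{KK} and Webster \cite{Web}. For a Borcherds-Cartan datum, Kang, Oh and Park
\cite{KOP} defined algebras $R$ that depend on additional polynomials
$\cP_i(u,v)$. Kang, Kashiwara and Oh \cite{KKO} then proved that
\begin{equation}\label{eq:goal}\tag{$*$}
[\Proj(R^\Lambda)]\simeq V_\A(\Lambda)\quad\text{and}\quad
[\Rep(R^\Lambda)]\simeq V_\A(\Lambda)^\vee\qquad(\A=\Z[q,q^{-1}]),
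\end{equation}
\emph{provided that $a_{ii}\ne0$ for all $i$}. Under the same hypothesis, Kang,
Kashiwara and Park \cite{KKP} matched the indecomposable projective modules with
the lower global basis in the symmetric case.

Indices with $a_{ii}=0$, called \emph{isotropic}, have since been approached in
two ways. Tong and Wu \cite{TW1} used nil-Coxeter relations at the imaginary
indices, which amounts to taking $\cP_i=0$, and categorified $U^-_\A(\g)$ for all
data. In \cite{TW2} they categorified the crystals $B(\infty)$ and $B(\Lambda)$,
but obtained $V(\Lambda)$ only as a subspace of the Grothendieck group of a larger
algebra. Kang, Kim and Tong used symmetric groups in characteristic zero at the
isotropic indices, which produces new generators in all degrees $l\alpha_i$. They
proved a cyclotomic categorification theorem for the Jordan quiver in
\cite{KKT1}. In \cite{KKT2} they proved one for symmetric matrices, over
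$\mathbb C$ and with the parameters coming from quivers, again for a quantum group
with these new generators.

In this paper we remove the hypothesis $a_{ii}\neq0$. We work with any
symmetrizable Borcherds-Cartan datum over any field. Each $\cP_i$ is either as in
\cite{KKO} or, if $i$ is imaginary, zero. When $\cP_i=0$ the usual cyclotomic
quotient can be infinite-dimensional, and we impose the further relations
\[
x_k^{\la h_i,\Lambda\ra}\prod_{a<k}\cQ_{i,\nu_a}(x_k,x_a)\,e(\nu)=0\qquad(\nu_k=i).
\]
When no $\cP_i$ is zero, our $R^\Lambda$ is the algebra of \cite{KKO}. The main
results are as follows.
\begin{enumerate}[(A)]
\item If $\cP_i=0$ at the isotropic indices, then \eqref{eq:goal} holds for every
datum and every dominant weight $\Lambda$ (Theorem~\ref{thm:main}(ii)).
\item A nonzero $\cP_i$ at an isotropic index determines a Hecke algebra, with
quantum characteristic $\kappa_i\in\{2,3,\dots,\infty\}$. Then $R^\Lambda$
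categorifies an irreducible module over the larger generalized Kac-Moody algebra
that has a simple root $l\alpha_i$ for each $l$ not divisible by $\kappa_i$
(Theorem~\ref{thm:main}(i)). In particular, we determine exactly when
\eqref{eq:goal} holds for the algebras of \cite{KKO} (Corollary~\ref{cor:sharp}).
\item For symmetric data, with the quiver parameters over $\mathbb C$ and
$\cP_i=0$ at all imaginary indices, the indecomposable projective
$R^\Lambda$-modules correspond to the lower global basis of $V(\Lambda)$
(Theorem~\ref{thm:global}).
\end{enumerate}
The cyclotomic theorem of \cite{KKT2} concerns the symmetric case of (B) over
$\mathbb C$, with Hecke parameter $1$. Result (A) also applies to the highest
weight modules of all quantum Borcherds-Bozec algebras (Remark~\ref{rem:BB}).

As in \cite{KK,KKO}, we resolve the cyclotomic induction functor by two free
modules and derive the commutation relations from this resolution. The injectivity
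of the resolution is proved there by a computation with intertwiners, which needs
$\cP_i\ne0$. We replace that computation by a comparison of ranks over a
polynomial ring, and this treats all indices at once. For (B) we reduce to rank
one, in the spirit of the minimal categorifications of Chuang and Rouquier
\cite{CR}. For (C) we compare with the algebras of \cite{KKP} for a matrix with
very negative diagonal entries.

The plan of the paper is the following. Sections~\ref{sec:U} and \ref{sec:R} set
up the quantum groups and the algebras $R$. In Section~\ref{sec:cyc} we define
$R^\Lambda$ and prove that its induction functors are exact.
Section~\ref{sec:comm} establishes the commutation relations, and
Section~\ref{sec:hecke} treats the additional operators at isotropic indices.
Results (A) and (B) are proved in Section~\ref{sec:cat}, and (C) in
Section~\ref{sec:global}.

\section{Quantum generalized Kac-Moody algebras and highest weight modules}
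\label{sec:U}

Let $I$ be a countable set and let $\mathtt A=(a_{ij})_{i,j\in I}$ be a
symmetrizable Borcherds-Cartan matrix. Thus $a_{ii}\in\{2,0,-2,\dots\}$,
$a_{ij}\in\Z_{\le0}$ for $i\ne j$, and $d_ia_{ij}=d_ja_{ji}$ for fixed positive
integers $d_i$. Put $\Ire=\{i\mid a_{ii}=2\}$ and $\Iim=I\setminus\Ire$. We fix a
Borcherds-Cartan datum as in \cite[\S1]{KKO}, with weight lattice $\mathtt P$,
linearly independent simple roots $\alpha_i$, and coroots $h_i$. We have
$\la h_i,\alpha_j\ra=a_{ij}$ and $(\alpha_i|\mu)=d_i\la h_i,\mu\ra$. Let
$\Qp=\sum_i\Z_{\ge0}\alpha_i$, and write $|\beta|$ for the height of
$\beta\in\Qp$. Set $q_i=q^{d_i}$ and $[m]_i=(q_i^m-q_i^{-m})/(q_i-q_i^{-1})$.

The $\QQ(q)$-algebra $U_q(\g)$ has generators $e_i,f_i$ and $q^h$
$(h\in\mathtt P^\vee)$. The $q^h$ multiply as group elements and give $e_i,f_i$
the weights $\alpha_i,-\alpha_i$. The other relations are
$[e_i,f_j]=\delta_{ij}(q_i^{h_i}-q_i^{-h_i})/(q_i-q_i^{-1})$,
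\begin{equation}\label{eq:serre}
\sum_{r+s=1-a_{ij}}(-1)^rf_i^{(r)}f_jf_i^{(s)}=0\quad(i\in\Ire,\ j\neq i),
\qquad f_if_j=f_jf_i\quad(a_{ij}=0),
\end{equation}
and the analogues of \eqref{eq:serre} for the $e_i$. Here $f_i^{(m)}=f_i^m/[m]_i!$
for real $i$, and $f_i^{(m)}=f_i^m$ for imaginary $i$.

Throughout, $\Lambda$ is a dominant integral weight. When $\beta\in\Qp$ is
understood, we write
\[
\Lambda(i)=\la h_i,\Lambda\ra,\qquad \lambda_i=\la h_i,\Lambda-\beta\ra .
\]
Note that $\lambda_i\ge0$ if $i$ is imaginary.

\begin{proposition}[{\cite{Kang,JKK}}]\label{prop:V}
The algebra $U^-=U_q^-(\g)$ is generated by the $f_i$ with defining relations
\eqref{eq:serre}. As a $U^-$-module, the irreducible highest weight module
$V(\Lambda)$ is
\[
U^-\Big/\Big(\sum_{i\in\Ire}U^-f_i^{\Lambda(i)+1}+\sum_{\Lambda(i)=0}U^-f_i\Big).
\]
\end{proposition}

Let $U_\A^-$ be the $\A$-algebra generated by the $f_i^{(m)}$, and let
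$V_\A(\Lambda)=U_\A^-v_\Lambda$. We write $V_\A(\Lambda)^\vee$ for the dual lattice
with respect to the symmetric form such that $(v_\Lambda,v_\Lambda)=1$ and
$(f_iu,v)=(u,e_iv)$.

We shall need to enlarge $\mathtt A$. Suppose we are given sets
$\Sigma_i\subset\Z_{>0}$ containing $1$, with $\Sigma_i=\{1\}$ unless $a_{ii}=0$.
Put
\[
\widetilde I=\{(i,l)\mid i\in I,\ l\in\Sigma_i\},\qquad
\widetilde a_{(i,l),(j,k)}=ka_{ij},\qquad \widetilde d_{(i,l)}=ld_i .
\]
This is again a symmetrizable Borcherds-Cartan matrix. Let $\tV(\Lambda)$ be the
irreducible module over its quantum group whose highest weight takes the value
$\Lambda(i)$ on $h_{i,l}$. We grade $\tV(\Lambda)$ by $\Qp$, giving $f_{i,l}$ the
degree $l\alpha_i$. On the component of degree $\beta$ we have
\begin{equation}\label{eq:ef}
[e_{i,l},f_{j,k}]=\delta_{ij}\delta_{lk}\,
\frac{q_i^{l\lambda_i}-q_i^{-l\lambda_i}}{q_i^l-q_i^{-l}} .
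\end{equation}
If every $\Sigma_i$ is $\{1\}$, then $\tV(\Lambda)=V(\Lambda)$.

\begin{lemma}\label{lem:recog}
Let $V=\bigoplus_{\beta\in\Qp}V_\beta$ be a $\QQ(q)$-vector space with
$V_0=\QQ(q)v\neq0$. Let $e_{i,l}$ and $f_{i,l}$ be operators on $V$ of degrees
$-l\alpha_i$ and $l\alpha_i$ that satisfy \eqref{eq:ef}. Assume that
\begin{enumerate}[\rm(a)]
\item $V$ is generated from $v$ by the $f_{i,l}$,
\item $f_{i,l}$ and $f_{j,k}$ commute if $a_{ij}=0$,
\item $f_{i,1}$ is locally nilpotent if $i$ is real,
\item $f_{i,l}v=0$ if $\Lambda(i)=0$.
\ee
Then there is a graded isomorphism $\tV(\Lambda)\simeq V$ that sends $v_\Lambda$ to
$v$ and commutes with all $e_{i,l}$ and $f_{i,l}$.
\end{lemma}

\begin{proof}
Let $i$ be real. By (c), $V$ is a direct sum of finite-dimensional simple
$U_{q_i}(\mathfrak{sl}_2)$-modules, so $f_{i,1}^{\Lambda(i)+1}v=0$. For $j\neq i$,
the operator $f_{j,k}$ is a highest weight vector of weight $s=-ka_{ij}$ for the
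adjoint action. So is each of its nonzero components in $\Hom(V',V'')$, where $V'$
and $V''$ are simple summands of $V$. These modules are finite-dimensional, so
$(\operatorname{ad}f_{i,1})^{s+1}f_{j,k}=0$. This is the Serre relation
(cf.\ \cite[Appendix~B]{KMPY}).

Proposition~\ref{prop:V} now gives a graded surjection $\tV(\Lambda)\to V$ that
commutes with the $f_{i,l}$. By \eqref{eq:ef} it commutes with the $e_{i,l}$. A
homogeneous element of minimal height in the kernel is killed by all $e_{i,l}$,
and hence so are its weight components. By irreducibility it is a multiple of
$v_\Lambda$. Thus the kernel is zero.
\end{proof}

\section{The Khovanov-Lauda-Rouquier algebras}\label{sec:R}

Let $\kk$ be a field. For $i\ne j$ choose
\[
\cQ_{i,j}(u,v)=\cQ_{j,i}(v,u)=\sum_{d_ir+d_js=-(\alpha_i|\alpha_j)}t_{i,j}^{r,s}u^rv^s
\in\kk[u,v],\qquad t_{i,j}^{-a_{ij},0}\neq0 .
\]
For each $i$ choose a homogeneous polynomial $\cP_i(u,v)$ of degree $1-a_{ii}/2$,
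of one of the following two kinds.
\begin{itemize}
\item The index $i$ is \emph{regular} if $\cP_i(1,0)\cP_i(0,1)\ne0$.
\item The index $i$ is \emph{nil} if $i\in\Iim$ and $\cP_i=0$.
\end{itemize}
In \cite{KKO} all indices are regular. For nil $i$ we also choose a homogeneous
polynomial $\cQ_{i,i}(u,v)$ of degree $-a_{ii}$ with $\cQ_{i,i}(1,0)\ne0$, for
instance $u^{-a_{ii}}$. It enters only the definition of $R^\Lambda$. Put
$\partial_kf=(s_kf-f)/(x_k-x_{k+1})$, where $s_k=(k,k+1)$.

\begin{definition}[\cite{KOP,KKO}]
Let $|\beta|=n$ and $I^\beta=\{\nu\in I^n\mid\sum_k\alpha_{\nu_k}=\beta\}$. The
$\kk$-algebra $R(\beta)$ is generated by orthogonal idempotents $e(\nu)$
$(\nu\in I^\beta)$ with sum $1$, elements $x_1,\dots,x_n$ that commute with each
other and with the $e(\nu)$, and elements $\tau_1,\dots,\tau_{n-1}$. The relations
are $\tau_ke(\nu)=e(s_k\nu)\tau_k$, $\tau_k\tau_l=\tau_l\tau_k$ for $|k-l|>1$, and
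\begin{gather}
\tau_k^2e(\nu)=\begin{cases}
(\partial_k\cP_{\nu_k}(x_k,x_{k+1}))\tau_ke(\nu)&\text{if }\nu_k=\nu_{k+1},\\
\cQ_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})e(\nu)&\text{otherwise,}\end{cases}\label{eq:quad}\\
(\tau_kf-(s_kf)\tau_k)e(\nu)=\delta_{\nu_k,\nu_{k+1}}(\partial_kf)\,
\cP_{\nu_k}(x_k,x_{k+1})e(\nu)\qquad(f\in\kk[x_1,\dots,x_n]),\label{eq:dot}\\
(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\nu)=\begin{cases}
\cP_i(u,w)\dfrac{\cQ_{i,j}(u,v)-\cQ_{i,j}(w,v)}{u-w}\,e(\nu)&\text{in case }(i,j,i),\\[1ex]
(\overline\cP{}'_i\tau_k+\overline\cP{}''_i\tau_{k+1})e(\nu)&\text{in case }(i,i,i),\\
0&\text{otherwise.}\end{cases}\label{eq:braid}
\end{gather}
In \eqref{eq:braid} the cases refer to $(\nu_k,\nu_{k+1},\nu_{k+2})$ with $i\ne j$,
we have $(u,v,w)=(x_k,x_{k+1},x_{k+2})$, and
\begin{align*}
\overline\cP{}'_i&=\frac{\cP_i(v,u)\cP_i(u,w)}{(u-v)(u-w)}
+\frac{\cP_i(u,w)\cP_i(v,w)}{(u-w)(v-w)}-\frac{\cP_i(u,v)\cP_i(v,w)}{(u-v)(v-w)},\\
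\overline\cP{}''_i&=-\frac{\cP_i(u,v)\cP_i(u,w)}{(u-v)(u-w)}
-\frac{\cP_i(u,w)\cP_i(w,v)}{(u-w)(v-w)}+\frac{\cP_i(u,v)\cP_i(v,w)}{(u-v)(v-w)}.
\end{align*}
The grading is given by $\deg e(\nu)=0$, $\deg x_ke(\nu)=2d_{\nu_k}$ and
$\deg\tau_ke(\nu)=-(\alpha_{\nu_k}|\alpha_{\nu_{k+1}})$.
\end{definition}

We use the usual language of strands, dots and crossings. The polynomials
$\overline\cP{}'_i$ and $\overline\cP{}''_i$ are symmetric in $u,v$ and in $v,w$,
respectively. Hence $R(\beta)$ has an anti-involution $\phi$ that fixes the
generators. It turns a left module $P$ into a right module $P^\phi$. Let
$\Pol=\bigoplus_\nu\kk[x_1,\dots,x_n]e(\nu)$, on which $S_n$ acts. By
\eqref{eq:dot}, an element of $\Pol$ fixed by $s_k$ commutes with $\tau_k$. Note
also that \emph{dots slide freely through every crossing that involves a nil
strand, and \eqref{eq:braid} has no correction term if $\nu_k$ or $\nu_{k+2}$ is
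nil}.

\begin{proposition}\label{prop:basis}
Fix a reduced expression, and hence an element $\tau_w$, for each $w\in S_n$. The
elements $\tau_wx_1^{r_1}\cdots x_n^{r_n}e(\nu)$ form a basis of $R(\beta)$.
\end{proposition}

\begin{proof}
If all indices are regular, this is the basis theorem of \cite[\S2]{KOP}. In
general, replace each $\cP_i=0$ by $\epsilon(u-v)^{1-a_{ii}/2}$ and work over
$\kk[\epsilon]$. The elements span by the relations, and they are independent over
$\kk(\epsilon)$. So they form a $\kk[\epsilon]$-basis, and we may set $\epsilon=0$.
\end{proof}

Modules are graded unless stated otherwise, and $q$ also denotes the upward degree
shift. We write $\Proj$ and $\Rep$ for the categories of finitely generated
projective modules and of finite-dimensional modules. Since $R(\beta)$ is finite
over its central subalgebra $\Pol^{S_n}$, its simple modules $L$ are
finite-dimensional and have projective covers $P(L)$. Induction along
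$R(\beta)\otimes R(\gamma)\to R(\beta+\gamma)$ is denoted by $\circ$.

Let $e(\beta,i)$ and $e(i,\beta)$ be the sums of the idempotents $e(\nu,i)$ and
$e(i,\nu)$ over $\nu\in I^\beta$, and define $e(\beta,i^m)$ similarly. Put
\[
E_iN=e(\beta,i)N,\qquad F_iM=R(\beta+\alpha_i)e(\beta,i)\otimes_{R(\beta)}M .
\]
Let $t$ act on $F_iM$ by right multiplication by $x_{n+1}$ on the first factor.
With $\sigma_a=\tau_a\cdots\tau_ne(\beta,i)$, Proposition~\ref{prop:basis} gives
\begin{equation}\label{eq:free}
F_iM=\bigoplus_{a=1}^{n+1}\sigma_aM[t],\qquad
R(\beta+\alpha_i)e(i,\beta)=\bigoplus_{a=1}^{n+1}\tau_{a-1}\cdots\tau_1
\bigl(R(\alpha_i)\otimes R(\beta)\bigr).
\end{equation}
We identify $\sigma_{n+1}M[t]$ with $M[t]$. The next two lemmas are versions of
results in \cite[\S\S3--4]{KKO}.

\begin{lemma}\label{lem:mackey}
The natural map $\iota\colon F_iE_jM\to E_jF_iM$,
$y\otimes m\mapsto y\tau_n\otimes m$, is an injective homomorphism of degree
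$-(\alpha_i|\alpha_j)$, and $E_jF_iM=\iota(F_iE_jM)\oplus\delta_{ij}M[t]$.
\end{lemma}

\begin{proof}
The map is well defined because $\tau_n$ commutes with the first $n-1$ strands. By
\eqref{eq:free},
$E_jF_iM=\bigoplus_{a\le n}\sigma_a(E_jM)[t]\oplus\delta_{ij}M[t]$. By
\eqref{eq:dot}, $\iota$ sends $\tau_a\cdots\tau_{n-1}x_n^k\otimes m$ to
$\sigma_at^km$ modulo $\delta_{ij}M[t]$.
\end{proof}

For $1\le m\le n$, let $\fp_m\subset R(\beta+\alpha_i)$ be the subalgebra
generated by all the generators except $\tau_m$. Let $\fp=\sum_m\fp_m$. If $y$ is
one of the generators $e(\nu),x_k,\tau_k$ of $R(\beta)$, let $y^+$ be
$e(i,\nu),x_{k+1},\tau_{k+1}$, respectively.

\begin{lemma}\label{lem:slide}
The elements $y^+\sigma_1-\sigma_1y$, $x_1\sigma_1-\sigma_1x_{n+1}$ and
$y\phi(\sigma_1)-\phi(\sigma_1)y^+$ belong to $\fp$.
\end{lemma}

\begin{proof}
Move $y^+$ or $x_1$ through $\tau_1\cdots\tau_n$ using \eqref{eq:dot} and
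\eqref{eq:braid}. Each correction term is a word from which some $\tau_m$ is
absent. For the third element, apply $\phi$ to the first.
\end{proof}

We now describe the algebras $R(m\alpha_i)$. If $i$ is real, this is a nil-Hecke
algebra. It has one simple module $D$ up to shift, and
$[R(m\alpha_i)]=[m]_i!\,[P(D)]$ for a suitable shift. If $i$ is imaginary, it is
nonnegatively graded, so its simple modules are those of its degree zero part. That
part is $\kk$ if $a_{ii}<0$, and it is the nil-Coxeter algebra, which is local, if
$i$ is isotropic and nil. In both cases $D=\kk$ and $P(D)=R(m\alpha_i)$.

In the remaining case $i$ is isotropic and regular, and we call it a \emph{Hecke
index}. Write $\cP_i=w_1u+w_2v$ with $w_1w_2\ne0$. Then
$\tau_k^2=(w_2-w_1)\tau_k$ and $\overline\cP{}'_i=-\overline\cP{}''_i=w_1w_2$. It
follows that the elements $T_k=-1-\tau_k/w_1$ satisfy the braid relations and
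\[
(T_k+1)(T_k-\xi_i)=0,\qquad \xi_i=-w_2/w_1 .
\]
So the degree zero part of $R(m\alpha_i)$ is the Iwahori-Hecke algebra $H_m$ of
$S_m$ with parameter $\xi_i$. Let $\kappa_i\ge2$ be the least positive integer with
$1+\xi_i+\dots+\xi_i^{\kappa_i-1}=0$, or $\infty$ if there is none. By \cite{DJ}
and \cite[Chapters~2--3]{Mat}, the simple $H_m$-modules are absolutely simple and
self-dual under $\phi$. They are indexed by the $\kappa_i$-regular partitions of
$m$. The Cartan matrix of $H_m$ is $\mathsf D^{\mathsf t}\mathsf D$ for a matrix
$\mathsf D$ of full column rank, so it is positive definite. From now on we take
\[
\Sigma_i=\{l>0\mid \kappa_i\nmid l\}\ \text{ for Hecke indices},\qquad
\Sigma_i=\{1\}\ \text{ for all other indices},
\]
where $\infty$ divides no positive integer.

For a simple module $L$, put $\varepsilon_i(L)=\max\{m\mid E_i^mL\neq0\}$. We
regard $E_i^mL$ as an $R(\beta)\otimes R(m\alpha_i)$-module. The following argument
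is that of \cite[\S3.2]{KL09}.

\begin{proposition}\label{prop:gen}\hfill
\bnum
\item Let $L$ be simple and $m=\varepsilon_i(L)$. Then $E_i^mL\simeq M\boxtimes D$
with $M,D$ simple and $E_iM=0$, and this module determines $L$. Moreover, $L$ is
absolutely simple.
\item The $\A$-algebra $[\Proj(R)]=\bigoplus_\beta[\Proj(R(\beta))]$ is generated by
the classes $[P(D)]$, where $D$ runs over the simple modules of the algebras
$R(m\alpha_i)$.
\ee
\end{proposition}

\begin{proof}
(i) The simple $R(m\alpha_i)$-modules are absolutely simple, so $E_i^mL$ has a
simple submodule of the form $M\boxtimes D$. The maximality of $m$ gives $E_iM=0$.
Hence $E_i^m(M\circ D)=M\boxtimes D$ by Proposition~\ref{prop:basis}, and $E_i^m$
kills every proper submodule of $M\circ D$. So $L$ is the unique simple quotient of
$M\circ D$, and $E_i^mL=M\boxtimes D$. The endomorphisms of $L$ embed in those of
$M\boxtimes D$. Choosing $i$ with $m>0$, we get absolute simplicity by induction on
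the height.

(ii) Take $L$ as in (i) with $m>0$. For a simple module $L'$, the graded Hom spaces
satisfy
\[
\HOM(P(M)\circ P(D),L')=\HOM(P(M)\boxtimes P(D),E_i^mL').
\]
By (i), $P(M)\circ P(D)$ is therefore the direct sum of $P(L)$ and of modules
$P(L')$ with $\varepsilon_i(L')>m$. Use induction on the height and downward
induction on $\varepsilon_i$.
\end{proof}

\section{The cyclotomic quotient $R^\Lambda$}\label{sec:cyc}

\begin{definition}
Let $|\beta|=n$. For $1\le k\le n$ put
\[
c_k=\sum_\nu x_k^{\Lambda(\nu_k)}\prod_{a<k}\cQ_{\nu_k,\nu_a}(x_k,x_a)\,e(\nu)\in R(\beta),
\]
where $\nu$ runs over all of $I^\beta$ if $k=1$, and over those $\nu$ for which
$\nu_k$ is nil if $k>1$. Let $J(\beta)$ be the two-sided ideal generated by
$c_1,\dots,c_n$. We set $R^\Lambda(\beta)=R(\beta)/J(\beta)$ and
$R^\Lambda=\bigoplus_\beta R^\Lambda(\beta)$.
\end{definition}

The element $c_k$ is fixed by $s_l$, and so commutes with $\tau_l$, whenever
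$l\ne k-1,k$. The ideal $J(\beta)$ is graded and $\phi$-stable, and
$J(\beta)e(\beta,i)\subset J(\beta+\alpha_i)$. Hence $E_i$ sends
$R^\Lambda(\beta+\alpha_i)$-modules to $R^\Lambda(\beta)$-modules. Its left adjoint
is
\[
F_i^\Lambda M=R^\Lambda(\beta+\alpha_i)e(\beta,i)\otimes_{R^\Lambda(\beta)}M .
\]

\begin{remark}
The relations $c_k=0$ for $k>1$ cannot be omitted. If $i$ is nil and
$\Lambda(i)>0$, then $R(2\alpha_i)/(c_1)$ maps onto $\kk[x_2]$. For
$\mathtt A=(0)$, $\cP_i=0$ and $\Lambda(i)=1$, the algebras $R^\Lambda(m\alpha_i)$
are the nil-Coxeter algebras, which Khovanov used to categorify the Weyl algebra
\cite{Kh}.
\end{remark}

Let $\nu_k=\nu_{k+1}=i$ and $g_k=((x_k-x_{k+1})\tau_k+\cP_i(x_k,x_{k+1}))e(\nu)$.
For a polynomial $f$, the relations \eqref{eq:dot} and \eqref{eq:quad} give
$g_kf=(s_kf)g_k$ and $g_k\tau_k=\cP_i(x_{k+1},x_k)\tau_ke(\nu)$. Therefore
\begin{equation}\label{eq:g}
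g_kfg_k=(s_kf)\,\cP_i(x_k,x_{k+1})\cP_i(x_{k+1},x_k)e(\nu).
\end{equation}

\begin{lemma}[cf.\ {\cite[\S4]{KKO}}]\label{lem:fin}\hfill
\bnum
\item The algebra $R^\Lambda(\beta)$ is finite-dimensional.
\item If $i$ is real, then $(F_i^\Lambda)^mR^\Lambda(\beta)=0$ for $m\gg0$.
\item If $i$ is imaginary and $\la h_i,\Lambda-\beta\ra=0$, then
$R^\Lambda(\beta+\alpha_i)=0$.
\ee
\end{lemma}

\begin{proof}
(i) We show by induction on $k$ that $x_k$ is nilpotent. This is clear for $k=1$.
Suppose that $x_a^N=0$ for all $a<k$, and fix $\nu$. It suffices to find a
polynomial that kills $e(\nu)$ and is congruent, modulo $(x_1,\dots,x_{k-1})$, to a
nonzero multiple of a power of $x_k$. If $\nu_k$ is nil, use $c_k$. If
$\nu_{k-1}\neq\nu_k$, use
\[
x_k^N\cQ_{\nu_{k-1},\nu_k}(x_{k-1},x_k)e(\nu)=\tau_{k-1}x_{k-1}^N\tau_{k-1}e(\nu)=0 .
\]
If $\nu_{k-1}=\nu_k$ is regular, use \eqref{eq:g} for $g_{k-1}$ and $f=x_{k-1}^N$.

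(ii) Let $R(m\alpha_i)$ act on the last $m$ strands of
$R^\Lambda(\beta+m\alpha_i)e(\beta,i^m)$. By (i) for $\beta+\alpha_i$, the
annihilator contains $x_1^N$ for some $N$ independent of $m$. Since $\cP_i$ is a
nonzero constant, \eqref{eq:g} and \eqref{eq:dot} show that the polynomials in the
annihilator are stable under $s_k$ and $\partial_k$. For $m>N$ the annihilator thus
contains $\partial_N\cdots\partial_1x_1^N=\pm1$.

(iii) We have $\Lambda(i)=0$, and $\cQ_{i,j}$ is a nonzero constant for every
$j\ne i$ occurring in $\beta$. In any $e(\nu)$, the leftmost strand labelled $i$ can
therefore be moved to the first position by invertible crossings. There it is
killed by $c_1$.
\end{proof}

Fix $i$ and $\beta$ with $|\beta|=n$, and put $B=R^\Lambda(\beta)$. Let
\[
\mathsf K=F_iB=R(\beta+\alpha_i)e(\beta,i)\big/R(\beta+\alpha_i)J(\beta)e(\beta,i).
\]
This is a free right $B[t]$-module with basis $\sigma_1,\dots,\sigma_{n+1}$. Let
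$\mathsf N$ be the kernel of $\mathsf K\to R^\Lambda(\beta+\alpha_i)e(\beta,i)$. For
$1\le a\le n+1$ we define elements of $J(\beta+\alpha_i)e(\beta,i)$ by
\[
u_a=\begin{cases}\tau_{a-1}\cdots\tau_1c_1\sigma_1&\text{if $i$ is regular},\\
c_a\sigma_a&\text{if $i$ is nil}.\end{cases}
\]
Their images in $\mathsf K$ are denoted by the same symbols.

\begin{proposition}\label{prop:N}
We have $\mathsf N=\sum_{a=1}^{n+1}u_aB[t]$. Moreover,
\begin{equation}\label{eq:central}
yu_{n+1}-u_{n+1}y\in\sum_{a\le n}u_aB[t]\quad\text{for every generator $y$ of $R(\beta)$.}
\end{equation}
\end{proposition}

\begin{proof}
Write $R=R(\beta+\alpha_i)$, so that $\mathsf N=\sum_{k,a}Rc_k\sigma_aB[t]$. We
first claim that $c_k\sigma_a=0$ in $\mathsf K$ for $a\ne k$. If $a>k$, then $c_k$
commutes with $\sigma_a$ and $c_ke(\beta,i)\in J(\beta)$. If $a<k$, then the $k$-th
strand of $c_k$ is nil, and so
\[
c_k\sigma_a=\tau_a\cdots\tau_{k-2}\,c_k\tau_{k-1}\sigma_k
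=\tau_a\cdots\tau_{k-1}(s_{k-1}c_k)\sigma_k .
\]
From the definition, $s_{k-1}c_k\in\Pol\cdot c_{k-1}$. Since $c_{k-1}\sigma_k=0$ by
the first case, the claim follows. Hence
\begin{equation}\label{eq:Ngen}
\mathsf N=\sum_kRc_k\sigma_kB[t].
\end{equation}
Note that the strand of $\sigma_k$ ending at the top in position $k$ is labelled
$i$.

\smallskip
(a) Suppose that $i$ is regular. Then $c_k\sigma_k=0$ for $k>1$, and
$\mathsf N=Ru_1B[t]$. The algebra $\fp_m$ is spanned by products $y''y'$, where
$y''$ is a word in the dots and crossings of the last $n+1-m$ strands, and $y'$ is a
word in those of the first $m$ strands times an idempotent. Here $c_1$ commutes with
$y''$, and $c_1y'e(\beta,i)\in J(\beta)$. Thus $c_1\fp\,e(\beta,i)=0$ in
$\mathsf K$. As $c_1$ commutes with $y^+$ and $x_1$, Lemma~\ref{lem:slide} gives
\[
y^+u_1=u_1y,\qquad x_1u_1=u_1t .
\]
So $(R(\alpha_i)\otimes R(\beta))u_1\subset u_1B[t]$. Since $u_1=e(i,\beta)u_1$, the
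first assertion follows from \eqref{eq:free}.

By Proposition~\ref{prop:basis}, $\fp_me(i,\beta)$ lies in the sum of the first $m$
summands of the second decomposition in \eqref{eq:free}. Hence
$\fp u_1\subset\sum_{a\le n}u_aB[t]$. Since $u_{n+1}=\phi(\sigma_1)u_1$,
Lemma~\ref{lem:slide} gives
$yu_{n+1}\in\phi(\sigma_1)y^+u_1+\fp u_1=u_{n+1}y+\fp u_1$. This proves
\eqref{eq:central}.

\smallskip
(b) Suppose that $i$ is nil. Sliding the dots, we get $u_a=\sigma_a\gamma_a$ with
\[
\gamma_a=t^{\Lambda(i)}\sum_{\nu\in I^\beta}\prod_{b<a}\cQ_{i,\nu_b}(t,x_b)e(\nu)\in B[t].
\]
The element $\gamma_a$ commutes with $\tau_b$ for $b\neq a-1$. In particular
$\gamma_{n+1}$ is central, which gives \eqref{eq:central}. By \eqref{eq:Ngen}, it
remains to show that $\sum_au_aB[t]$ is stable under left multiplication by $R$.
Dots and idempotents slide through $\sigma_a$ and commute with $\gamma_a$. For
$\tau_bu_a$ there are four cases.
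\begin{itemize}
\item If $b<a-1$, then $\tau_bu_a=u_a\tau_b$.
\item If $b=a-1$, then $\tau_bu_a=\sigma_{a-1}\gamma_a\in u_{a-1}B[t]$.
\item If $b=a$, then $\tau_au_ae(\nu)=\tau_a^2\sigma_{a+1}\gamma_ae(\nu)$. This is
$0$ if $\nu_a=i$. Otherwise it is
$\sigma_{a+1}\cQ_{i,\nu_a}(t,x_a)\gamma_ae(\nu)=u_{a+1}e(\nu)$.
\item If $b>a$, then $\tau_b\sigma_a=\sigma_a\tau_{b-1}$, because the braid move
involved has a nil third strand. Hence $\tau_bu_a=u_a\tau_{b-1}$.\qedhere
\end{itemize}
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:exact}
Let $M$ be a finite-dimensional $B$-module, not necessarily graded. The map
\[
M[t]^{\oplus(n+1)}\longrightarrow F_iM,\qquad (m_a)_a\longmapsto\sum_au_am_a,
\]
is injective. Its image $N_iM$ satisfies $F_i^\Lambda M=F_iM/N_iM$. The functors
$E_i$ and $F_i^\Lambda$ are exact, and they preserve $\Proj(R^\Lambda)$ and
$\Rep(R^\Lambda)$.
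\end{theorem}

\begin{proof}
By Proposition~\ref{prop:N} the cokernel of the map is $F_i^\Lambda M$, which is
finite-dimensional by Lemma~\ref{lem:fin}(i). The map is $\kk[t]$-linear. By
\eqref{eq:free}, its source and target are free $\kk[t]$-modules of the same finite
rank $(n+1)\dim M$. A map between such modules with torsion cokernel is injective.

Taking $M=B$, we see that the $u_a$ form a $B[t]$-basis of $\mathsf N$. So
$\mathsf N\to\mathsf K$ is a free resolution of the right $B$-module
$R^\Lambda(\beta+\alpha_i)e(\beta,i)$. Injectivity for general $M$ says that
$\operatorname{Tor}_1^B(R^\Lambda(\beta+\alpha_i)e(\beta,i),M)=0$. This
finite-dimensional right module is therefore projective. Applying $\phi$, the left
$B$-module $e(\beta,i)R^\Lambda(\beta+\alpha_i)$ is projective as well. The
assertions about the functors follow.
\end{proof}

\section{The commutation relations}\label{sec:comm}

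\begin{theorem}\label{thm:comm}
There are natural isomorphisms of functors on $R^\Lambda(\beta)$-modules:
\bnum
\item $q^{-(\alpha_i|\alpha_j)}F_i^\Lambda E_j\simeq E_jF_i^\Lambda$ if $i\neq j$;
\item $q_i^{-a_{ii}}F_i^\Lambda E_i\oplus\bigoplus_{k=0}^{\lambda_i-1}q_i^{2k}\Id
\simeq E_iF_i^\Lambda$ if $\lambda_i\ge0$;
\item $q_i^{-a_{ii}}F_i^\Lambda E_i\simeq E_iF_i^\Lambda\oplus
\bigoplus_{k=0}^{-\lambda_i-1}q_i^{-2k-2}\Id$ if $\lambda_i<0$.
\ee
\end{theorem}

When all indices are regular, these are the relations of \cite[\S5]{KKO}. We need
some preparation for the proof. All the functors are given by tensoring with
bimodules, so it suffices to consider finite-dimensional modules $M$.

Let $u'_1,\dots,u'_n$ be the elements $u_a$ attached to $i$ and $\beta-\alpha_j$.
For $m\in E_jM$ we have $u_a'\tau_n\otimes m=u_am$, and in fact
\[
\iota(u'_ax_n^k\otimes m)=u_at^km .
\]
Indeed, sliding $x_n^k$ through $\tau_n$ gives a correction term only if $i=j$. In
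that case $u_a'\in J(\beta)$, so the correction term vanishes. We also have
$E_j(u_aM[t])=u_a(E_jM)[t]$ for $a\le n$, and $u_{n+1}=e(\beta,i)u_{n+1}$. Therefore
\begin{equation}\label{eq:EN}
E_jN_iM=\iota(N_iE_jM)\oplus\delta_{ij}\,u_{n+1}M[t].
\end{equation}
For $i\ne j$, Lemma~\ref{lem:mackey} and \eqref{eq:EN} show that $\iota$ induces the
isomorphism (i).

Now let $i=j$. In $E_i\mathsf K=\iota(F_iE_iB)\oplus B[t]$, write
\[
u_{n+1}t^k=\iota(\widetilde\psi_k)+\varphi_k .
\]
Let $\psi_k$ be the image of $\widetilde\psi_k$ in
$F_i^\Lambda E_iB=Be(\beta-\alpha_i,i)\otimes_{R^\Lambda(\beta-\alpha_i)}e(\beta-\alpha_i,i)B$.
By \eqref{eq:central} and \eqref{eq:EN}, both $\psi_k$ and $\varphi_k$ commute with
$B$. We obtain a natural exact sequence of $B$-modules
\begin{equation}\label{eq:seq}
M[t]\xrightarrow{\ t^km\,\mapsto\,(\psi_km,\ \varphi_km)\ }
q_i^{-a_{ii}}F_i^\Lambda E_iM\oplus M[t]\longrightarrow E_iF_i^\Lambda M\longrightarrow0 .
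\end{equation}
In both the regular and the nil case, $u_{n+1}$ has degree $2d_i\lambda_i$. So
$\varphi_k$ has degree $2d_i(k+\lambda_i)$. By \eqref{eq:dot},
$\iota(y\otimes b)t=\iota(yx_n\otimes b)+y\cP_i(x_n,t)b$. If
$\psi_k=\sum y\otimes b$, it follows that
\begin{equation}\label{eq:rec}
\psi_{k+1}=\sum yx_n\otimes b,\qquad \varphi_{k+1}-t\varphi_k=\sum y\,\cP_i(x_n,t)\,b .
\end{equation}

\begin{lemma}\label{lem:phi}
Let $L$ be a simple $B$-module. There is an automorphism $\zeta$ of $L$ such that
$\varphi_k$ acts on $L[t]$ as $\zeta t^{k+\lambda_i}$ if $k+\lambda_i\ge0$, and as
$0$ otherwise.
\end{lemma}

\begin{proof}
The coefficient of $t^s$ in $\varphi_k$ is central in $B$ and has degree
$2d_i(k+\lambda_i-s)$. A central element of nonzero degree is nilpotent, so it kills
$L$. Thus $\varphi_k$ acts as $0$ if $k+\lambda_i<0$. Otherwise it acts as
$\zeta_kt^{k+\lambda_i}$ for an endomorphism $\zeta_k$ of $L$.

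We claim that $\zeta_{k+1}=\zeta_k$ when $k+\lambda_i\ge0$. If
$\beta-\alpha_i\notin\Qp$, then $\psi_k=0$ and this follows from \eqref{eq:rec}.
Otherwise, $\varphi_{k+1}-t\varphi_k$ has degree at most $1-a_{ii}/2$ in $t$, so it
is enough to check that $k+\lambda_i>-a_{ii}/2$. This is clear if $i$ is real. If
$i$ is imaginary, then $B\ne0$ and Lemma~\ref{lem:fin}(iii) give
$\la h_i,\Lambda-\beta+\alpha_i\ra>0$. Hence $\lambda_i>-a_{ii}\ge-a_{ii}/2$.

Let $\zeta$ be the common value of the $\zeta_k$. If $\zeta=0$, then \eqref{eq:seq}
shows that $E_iF_i^\Lambda L$ maps onto $L[t]$, contradicting
Lemma~\ref{lem:fin}(i). By Schur's lemma $\zeta$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}\,{\rm(ii)} and {\rm(iii)}]
All the functors are exact. So a natural transformation between them is an
isomorphism as soon as it is bijective on every simple module $L$.

Let $\lambda_i\ge0$. By Lemma~\ref{lem:phi}, the subspace
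$F_i^\Lambda E_iL\oplus\bigoplus_{k<\lambda_i}t^kL$ is a complement to the image of
the first map in \eqref{eq:seq}. Restricting the second map of \eqref{eq:seq} gives
(ii).

Let $\lambda_i<0$. Then $i$ is real and $\cP_i$ is a nonzero constant. Define
$\mu_s\colon F_i^\Lambda E_iM\to M$ by $\mu_s(y\otimes m)=yx_n^sm$. By
Lemma~\ref{lem:phi} and \eqref{eq:seq}, the map $F_i^\Lambda E_iL\to E_iF_i^\Lambda L$
is surjective, with kernel $\sum_{k<-\lambda_i}\psi_kL$. By \eqref{eq:rec},
\[
\mu_s(\psi_k)=\mu_0(\psi_{k+s})=\cP_i^{-1}(\varphi_{k+s+1}-t\varphi_{k+s}).
\]
This acts on $L$ invertibly if $k+s=-\lambda_i-1$, and as $0$ otherwise. Hence
$(\mu_s)_{0\le s<-\lambda_i}$ maps the kernel isomorphically onto
$L^{\oplus(-\lambda_i)}$. This gives (iii), since $\mu_s$ has degree $2d_is$.
\end{proof}

The algebra $R(m\alpha_i)$ acts through the last $m$ strands, from the left on
$E_i^m$ and from the right on $(F_i^\Lambda)^m$.

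\begin{corollary}\label{cor:block}
Let $i\ne j$. There is an isomorphism
$q^{-ms(\alpha_i|\alpha_j)}(F_i^\Lambda)^mE_j^s\simeq E_j^s(F_i^\Lambda)^m$. If
$a_{ij}=0$, there is also an isomorphism
$(F_i^\Lambda)^m(F_j^\Lambda)^s\simeq(F_j^\Lambda)^s(F_i^\Lambda)^m$. Both commute
with the actions of $R(m\alpha_i)$ and $R(s\alpha_j)$.
\end{corollary}

\begin{proof}
Iterating $\iota$ gives the first isomorphism in the form
$y\otimes v\mapsto y\tau_w\otimes v$. Here $\tau_w$ crosses a block of $m$ strands
labelled $i$ with a block of $s$ strands labelled $j$. If $a_{ij}=0$, the same block
crossing is invertible of degree zero, and it gives the second isomorphism. Dots and
crossings inside either block slide through $\tau_w$. Indeed, in each braid move
involved, the first and third strands have different labels.
\end{proof}

\section{The functors attached to a Hecke index}\label{sec:hecke}

In this section $i$ is a Hecke index, and we write $E=E_i$ and $F=F_i^\Lambda$. Note
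that $\lambda_i$ does not change when $\alpha_i$ is added to $\beta$.

Let $\cH=\cH_i$ be the direct sum over $m$ of the rational Grothendieck groups of
ungraded finitely generated projective $H_m$-modules. Induction and restriction make
$\cH$ a graded connected Hopf algebra. The symmetric form
$(X,Y)=\dim X^\phi\otimes_{H_m}Y$ is given by the Cartan matrices, so it is positive
definite. The product and the coproduct are adjoint for this form.

We apply an argument of Zelevinsky \cite{Zel}. The primitive elements form the
orthogonal complement of the decomposable ones, so they generate $\cH$. The
commutator of two primitive elements is both primitive and decomposable, so it is
zero. The adjoint of multiplication by a primitive element is a derivation. Hence
the monomials in an orthogonal basis of primitive elements are orthogonal and
nonzero, and $\cH$ is a polynomial algebra. The $\kappa_i$-regular partitions have
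generating function $\prod_{l\in\Sigma_i}(1-z^l)^{-1}$. Therefore
\[
\cH=\QQ[\,p_l\mid l\in\Sigma_i\,],\qquad p_l\ \text{primitive of degree }l .
\]
We take $p_1=[H_1]$ and put $z_{i,l}=(p_l,p_l)>0$. The adjoint of multiplication by
$p_l$ is $z_{i,l}\,\partial/\partial p_l$.

For a finitely generated projective $H_m$-module $X$, define
\[
F_XM=F^mM\otimes_{H_m}X,\qquad E_XN=X^\phi\otimes_{H_m}E^mN .
\]
These functors are direct summands of finite sums of copies of $F^m$ and $E^m$. So
they are exact and preserve $\Proj(R^\Lambda)$ and $\Rep(R^\Lambda)$. Composition
corresponds to induction of Hecke algebra modules. Thus $X\mapsto F_X$ and
$X\mapsto E_X$ extend to actions of the algebra $\QQ(q)\otimes\cH$ on the
Grothendieck groups tensored with $\QQ(q)$. Our goal is the following relation.

\begin{theorem}\label{thm:heis}
On $\QQ(q)\otimes_\A[\Rep(R^\Lambda(\beta))]$ we have
\[
[E_{p_l},F_{p_k}]=\delta_{lk}\,z_{i,l}\,\frac{1-q_i^{2l\lambda_i}}{1-q_i^{2l}} .
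\]
\end{theorem}

Let $M$ be an $R^\Lambda(\beta)$-module with $EM=0$, and put $r=\lambda_i$. By
Theorem~\ref{thm:comm}(ii) and induction, $EF^mM\simeq(F^{m-1}M)^{\oplus mr}$ as
ungraded modules. Hence
\begin{equation}\label{eq:count}
E^sF^mM\simeq(F^{m-s}M)^{\oplus\, r^sm!/(m-s)!}\qquad(0\le s\le m),
\end{equation}
and $E^{m+1}F^mM=0$. Let $A_m^r=R(m\alpha_i)/(x_1^r)$. We apply \eqref{eq:count} to
$\beta=0$, $M=\kk$ and a dominant weight with value $r$ on $h_i$. It shows that
$A_m^r$ is a free left $A_{m-s}^r$-module of rank $r^sm!/(m-s)!$. In particular
$\dim A_m^r=r^mm!$. Define a $\QQ(q)$-bilinear form on $\QQ(q)\otimes\cH$ by
\[
(X,Y)_r=\dim_q\bigl(X^\phi\otimes_{H_m}A_m^r\otimes_{H_m}Y\bigr).
\]

\begin{lemma}\label{lem:form}
For $r\ge1$ the form $(\ ,\ )_r$ is nondegenerate. The adjoint of multiplication by
$p_l$ is
\[
D_l^r=z_{i,l}\,\frac{1-q_i^{2lr}}{1-q_i^{2l}}\,\frac{\partial}{\partial p_l}.
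\]
\end{lemma}

\begin{proof}
Let $\mu\in\Z_{\ge0}^m$ be weakly decreasing. Let $A_{\le\mu}\subset R(m\alpha_i)$
be the sum of the spaces $x^\eta H_m$ such that $|\eta|=|\mu|$ and the decreasing
rearrangement of $\eta$ is lexicographically at most $\mu$. Define $A_{<\mu}$
similarly. The polynomial $(\partial_kx^\eta)\cP_i(x_k,x_{k+1})$ involves only
exponents on the segment from $\eta$ to $s_k\eta$. So these spaces are
$H_m$-bimodules. If $\eta$ is a rearrangement of $\mu$ with $\eta_k>\eta_{k+1}$, then
\eqref{eq:dot} gives
\[
(\tau_k+w_1)x^\eta\equiv x^{s_k\eta}(\tau_k-w_2)\pmod{A_{<\mu}} .
\]
The factor $\tau_k-w_2$ is invertible, since $(\tau_k+w_1)(\tau_k-w_2)=-w_1w_2$.
Hence $x^\mu$ generates the bimodule $A_{\le\mu}/A_{<\mu}$. Moreover, $x^\mu$
commutes with the parabolic subalgebra $H_\mu$ attached to the stabilizer of $\mu$.
So this bimodule is a quotient of $q_i^{2|\mu|}H_m\otimes_{H_\mu}H_m$.

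Consider the induced filtration in each degree of $A_m^r$. The subquotients with
$\mu_1\ge r$ vanish, because their generators $x^\mu$ do. The dimensions of
$H_m\otimes_{H_\mu}H_m$ for $\mu_1<r$ add up to $r^mm!=\dim A_m^r$. So the remaining
subquotients are exactly the bimodules $q_i^{2|\mu|}H_m\otimes_{H_\mu}H_m$. This
gives $(X,Y)_r=(X,\theta Y)$, where
\[
\theta=\sum_{\mu_1<r}q_i^{2|\mu|}\operatorname{Ind}_{H_\mu}^{H_m}\operatorname{Res}_{H_\mu}^{H_m}
\quad\text{in degree }m .
\]
The operator $\theta$ applies the coproduct into $r$ factors, rescales these by
$q_i^{2s\deg}$ for $s=r-1,\dots,0$, and multiplies them together. Since $\cH$ is
commutative, $\theta$ is an algebra homomorphism. It satisfies
$\theta(p_l)=(1+q_i^{2l}+\dots+q_i^{2l(r-1)})p_l$. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:string}
Let $M$ be a simple $R^\Lambda(\beta)$-module with $EM=0$ and $r=\lambda_i\ge1$. The
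right action of $R(m\alpha_i)$ on $F^mM$ factors through $A_m^r$. For $0\le s\le m$
there is a graded isomorphism
\begin{equation}\label{eq:string}
F^{m-s}M\otimes_{A_{m-s}^r}A_m^r\xrightarrow{\ \sim\ }E^sF^mM
\end{equation}
that commutes with the left action of $H_s$ on the last $s$ strands and with the
right action of $H_m$. Consequently $E_{p_l}F_Z[M]=F_{D_l^rZ}[M]$ for all
$Z\in\QQ(q)\otimes\cH$.
\end{lemma}

\begin{proof}
We have $EFM\simeq\bigoplus_{k<r}q_i^{2k}M$. So the homomorphism
$q_i^{2r}M\to EFM$, $v\mapsto x_{n+1}^r\otimes v$, is zero. Hence right
multiplication by $x_{n+1}^r$ kills $FM$, and therefore $F^mM$. This proves the first
assertion.

Define \eqref{eq:string} by $(y\otimes v)\otimes z\mapsto yz\otimes v$, with $z$
placed on the last $m$ strands. It has the stated equivariance. The module $F^mM$ is
spanned by the elements $\tau_wz\otimes v$, where $w$ is a minimal coset
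representative for $S_{n+m}/(S_n\times S_m)$. If $w$ moves one of the first $n$
strands to one of the last $s$ positions, then it moves the $n$-th strand to such a
position. The component of $\tau_wz\otimes v$ in $E^sF^mM$ is then zero, because
$EM=0$. All other $w$ lie in $S_{n+m-s}$. So the map is surjective. By
\eqref{eq:count} and the freeness of $A_m^r$, the two sides have the same dimension.

Let $Y$ and $Z$ be projective modules over $H_s$ and $H_m$. Then
$W=Y^\phi\otimes_{H_s}A_m^r\otimes_{H_m}Z$ is a projective $A_{m-s}^r$-module. The
algebra $A_{m-s}^r$ is nonnegatively graded with degree zero part $H_{m-s}$. So
$W\simeq A_{m-s}^r\otimes_{H_{m-s}}Z_Y$ for a graded projective $H_{m-s}$-module
$Z_Y$. By \eqref{eq:string}, $E_YF_Z[M]=F_{Z_Y}[M]$. Moreover,
$(X,Z_Y)_r=(XY,Z)_r$ for all $X$. These identities extend bilinearly in $Y$ and $Z$,
and Lemma~\ref{lem:form} gives $Z_{p_l}=D_l^rZ$. If $l$ exceeds the degree of $Z$,
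both sides of the asserted formula vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heis}]
If $\lambda_i=0$, then $E$ and $F$ vanish on $R^\Lambda(\beta)$-modules by
Lemma~\ref{lem:fin}(iii), and there is nothing to prove. Let $r=\lambda_i\ge1$. By
Lemma~\ref{lem:string}, the relation holds on every vector $F_Z[M]$ with $M$ simple
and $EM=0$. It remains to show that such vectors span.

Let $L$ be simple and $m=\varepsilon_i(L)$. Write $E^mL=M\boxtimes D$ as in
Proposition~\ref{prop:gen}. The case $s=m$ of \eqref{eq:string} gives
$E^mF_ZM\simeq M\boxtimes(A_m^r\otimes_{H_m}Z)$. Since $(\ ,\ )_r$ is nondegenerate,
the classes $[A_m^r\otimes_{H_m}Z]$ span $\QQ(q)\otimes_\A[\Rep(H_m)]$. So there is
$Z\in\QQ(q)\otimes\cH$ of degree $m$ such that $E^m$ kills $[L]-F_Z[M]$ in the
Grothendieck group of $R(\beta-m\alpha_i)\otimes H_m$. This difference involves only
simple modules with $\varepsilon_i\le m$. By Proposition~\ref{prop:gen}(i), it
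therefore involves only simple modules with $\varepsilon_i<m$. We conclude by
induction on $m$.
\end{proof}

\section{Categorification of $V(\Lambda)$}\label{sec:cat}

Define $\delta\colon\Qp\to\Z$ by $\delta(0)=0$ and
$\delta(\beta+\alpha_i)-\delta(\beta)=d_i(1-\lambda_i)$. This is consistent because
$(\alpha_i|\alpha_j)$ is symmetric. On $R^\Lambda(\beta)$-modules we put
\[
\cF_i=q_i^{1-\lambda_i}F_i^\Lambda,\qquad
\cF_X=q_i^{m(1-\lambda_i)}F_X\quad\text{($i$ a Hecke index, $X$ of degree $m$)}.
\]
In both cases the shift is the increment of $\delta$. On the Grothendieck groups
tensored with $\QQ(q)$, define
\begin{equation}\label{eq:ops}
e_{i,1}=E_i,\quad f_{i,1}=\cF_i,\qquad
e_{i,l}=z_{i,l}^{-1}E_{p_l},\quad f_{i,l}=\cF_{p_l}\quad\text{($i$ a Hecke index)}.
\end{equation}
The two definitions agree for $l=1$. We set $z_{i,1}=1$ for all $i$.

For a Hecke index $i$, the algebra $\cH_i$ acts on $\tV(\Lambda)$ by
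$p_l\mapsto f_{i,l}$. Let $\tV_\A(\Lambda)$ be the smallest $\A$-submodule of
$\tV(\Lambda)$ that contains $v_\Lambda$ and is stable under all $f_{i,1}^{(m)}$ and
under the classes in $\cH_i$ of projective modules. Let $\tV_\A(\Lambda)^\vee$ be its
dual with respect to the symmetric form determined by
\begin{equation}\label{eq:shap}
(v_\Lambda,v_\Lambda)=1,\qquad (f_{i,l}u,v)=z_{i,l}\,(u,e_{i,l}v).
\end{equation}

\begin{theorem}\label{thm:main}
Let $\mathtt A$ be a symmetrizable Borcherds-Cartan matrix, $\Lambda$ a dominant
integral weight and $\kk$ a field. Let each index be regular or nil.
\bnum
\item The operators \eqref{eq:ops} make $\QQ(q)\otimes_\A[\Proj(R^\Lambda)]$ into the
irreducible module $\tV(\Lambda)$, and
\[
[\Proj(R^\Lambda)]\simeq\tV_\A(\Lambda),\qquad[\Rep(R^\Lambda)]\simeq\tV_\A(\Lambda)^\vee .
\]
\item If $\cP_i=0$ for every $i$ with $a_{ii}=0$, then there are isomorphisms of
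$U_\A(\g)$-modules
\[
[\Proj(R^\Lambda)]\simeq V_\A(\Lambda),\qquad[\Rep(R^\Lambda)]\simeq V_\A(\Lambda)^\vee .
\]
\ee
\end{theorem}

\begin{proof}
Put $V=\QQ(q)\otimes_\A[\Proj(R^\Lambda)]$ and
$G=\QQ(q)\otimes_\A[\Rep(R^\Lambda)]$. The relations \eqref{eq:ef} hold on $G$. For
$i=j$ this follows from Theorems~\ref{thm:comm} and \ref{thm:heis}. For $i\ne j$ it
follows from Corollary~\ref{cor:block}, since the shifts in $\cF_i$ and $\cF_X$
cancel the shift appearing there.

For $R^\Lambda(\beta)$-modules $P$ and $M$, consider the pairing
\[
\la P,M\ra=q^{-\delta(\beta)}\dim_q\bigl(P^\phi\otimes_{R^\Lambda(\beta)}M\bigr).
\]
The simple modules are absolutely simple, so this is a perfect $\A$-bilinear pairing
between $[\Proj(R^\Lambda)]$ and $[\Rep(R^\Lambda)]$. By associativity of tensor
products,
\[
\la f_{i,l}P,M\ra=z_{i,l}\la P,e_{i,l}M\ra,\qquad
z_{i,l}\la e_{i,l}P,M\ra=\la P,f_{i,l}M\ra .
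\]
Taking transposes, we see that \eqref{eq:ef} also holds on $V$.

Every indecomposable projective $R^\Lambda$-module has the form
$R^\Lambda\otimes_RP(L)$. Let $D$ be a simple $R(m\alpha_i)$-module. Under
$R^\Lambda\otimes_R-$, the operation $P\mapsto P\circ P(D)$ becomes, up to a power of
$q$, the operator $f_{i,1}^{(m)}$ if $i$ is not a Hecke index. If $i$ is a Hecke
index, it becomes $\cF_X$, where $X$ is the projective cover of $D$ over $H_m$. By
Proposition~\ref{prop:gen}(ii), $[\Proj(R^\Lambda)]$ is the $\A$-module generated
from $[R^\Lambda(0)]$ by these operators.

This verifies condition (a) of Lemma~\ref{lem:recog}. Condition (b) follows from
Corollary~\ref{cor:block} and the commutativity of $\cH_i$. Condition (c) is
Lemma~\ref{lem:fin}(ii), and (d) holds because $R^\Lambda(\alpha_i)=0$ when
$\Lambda(i)=0$. Hence $V\simeq\tV(\Lambda)$, and $[\Proj(R^\Lambda)]$ corresponds to
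$\tV_\A(\Lambda)$.

The natural map $V\to G$ commutes with the operators. Through this map the pairing
gives a symmetric form on $V$ that satisfies \eqref{eq:shap}. Its radical is graded,
is stable under the $e_{i,l}$, and does not contain $v_\Lambda$. As in the proof of
Lemma~\ref{lem:recog}, the radical is zero. So $V\to G$ is injective, and it is
bijective by comparing dimensions in each degree. Since the pairing is perfect,
$[\Rep(R^\Lambda)]$ corresponds to $\tV_\A(\Lambda)^\vee$. This proves (i).

In (ii) there are no Hecke indices, so $\tV(\Lambda)=V(\Lambda)$ and
$\tV_\A(\Lambda)=V_\A(\Lambda)$.
\end{proof}

For $\nu\in I^\beta$ put $f_\nu=f_{\nu_n}\cdots f_{\nu_1}$, where $f_i=f_{i,1}$. Then
\begin{equation}\label{eq:mono}
f_\nu v_\Lambda=q^{\delta(\beta)}[R^\Lambda(\beta)e(\nu)],\qquad
\dim_qe(\nu)R^\Lambda(\beta)e(\nu')=q^{-\delta(\beta)}(f_\nu v_\Lambda,f_{\nu'}v_\Lambda).
\end{equation}
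In particular, the graded dimension of $R^\Lambda(\beta)$ is the same for regular and
for nil choices of the $\cP_i$.

\begin{corollary}\label{cor:sharp}
Let all indices be regular, as in \cite{KKO}. Then $[\Proj(R^\Lambda)]$ and
$V_\A(\Lambda)$ are isomorphic as $\Qp$-graded $\A$-modules if and only if
$\la h_i,\mu\ra=0$ for every isotropic index $i$ and every weight $\mu$ of
$V(\Lambda)$. In that case \eqref{eq:goal} holds.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:recog}, the operators $f_{j,1}$ generate from $v_\Lambda$ a copy of
$V(\Lambda)$ inside $\tV(\Lambda)$. By \eqref{eq:ef}, this copy is killed by all
$e_{i,l}$ with $l>1$. Suppose that $i$ is isotropic and that $0\ne v\in V(\Lambda)$
has weight $\mu$ with $\la h_i,\mu\ra>0$. Choose $l\in\Sigma_i\cap\{2,3\}$. Then
$e_{i,l}f_{i,l}v\neq0$, so $f_{i,l}v\notin V(\Lambda)$ and the graded ranks differ.
If there is no such pair $i,v$, then Lemma~\ref{lem:fin}(iii) shows that all
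$f_{i,l}$ with $i$ isotropic kill $V(\Lambda)$. In that case
$\tV_\A(\Lambda)=V_\A(\Lambda)$.
\end{proof}

\begin{remark}\label{rem:base}
In \cite{KKO} the base ring is a nonnegatively graded ring whose degree zero part is
a field, and $\cP_i$, $\cQ_{i,j}$ and $x_1^{\Lambda(i)}$ may be deformed over it. The
positive degree part of the base ring lies in the graded radical of $R(\beta)$.
Dividing by it gives the algebras considered here and does not change the
Grothendieck groups. So our description of these groups applies in that setting too.
\end{remark}

\begin{remark}\label{rem:BB}
The quantum Borcherds-Bozec algebra of $\mathtt A$ \cite{Boz} has generators indexed
by $\Ire\sqcup(\Iim\times\Z_{>0})$. In terms of rescaled primitive generators, its
presentation \cite{FKKT} is that of the quantum generalized Kac-Moody algebra with
matrix $(lk\,a_{ij})_{(i,l),(j,k)}$, symmetrizers $d_i$, simple roots $l\alpha_i$ and
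coroots $lh_i$. Apply Theorem~\ref{thm:main}(ii) to this matrix and to the weight
with values $l\Lambda(i)$, and coarsen the grading as in Section~\ref{sec:U}. Over
$\QQ(q)$, this categorifies the irreducible module of dominant highest weight
$\Lambda$ over an arbitrary quantum Borcherds-Bozec algebra.
\end{remark}

\section{Global bases}\label{sec:global}

In this section $\mathtt A$ is symmetric, $d_i=1$ and $\kk=\mathbb C$. For $i\ne j$
choose integers $m_{ij}\ge0$ with $m_{ij}+m_{ji}=-a_{ij}$, and take
\begin{equation}\label{eq:geom}
\cQ_{i,j}(u,v)=(v-u)^{m_{ij}}(u-v)^{m_{ji}} .
\end{equation}

We recall the lower global basis from \cite{JKK}. Let $e_i'$ be the operator on $U^-$
with $e_i'1=0$ and $e'_if_j=\delta_{ij}+q^{-a_{ij}}f_je'_i$. Define
$\tilde f_i(f_i^{(m)}u)=f_i^{(m+1)}u$ for $u\in\ker e_i'$. Let $L(\infty)$ be the
span of the elements $\tilde f_{i_1}\cdots\tilde f_{i_r}1$ over the ring of rational
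functions regular at $q=0$. The classes of these elements modulo $qL(\infty)$ form
$B(\infty)$. For $b\in B(\infty)$, there is a unique bar-invariant element
$G(b)\in U^-_\A\cap L(\infty)$ with class $b$. The nonzero vectors $G(b)v_\Lambda$
form the lower global basis of $V(\Lambda)$.

\begin{lemma}\label{lem:indep}
The algebra $U^-$ and its basis $\{G(b)\}$ do not depend on the values of $a_{ii}$
for $i\in\Iim$.
\end{lemma}

\begin{proof}
These values do not enter \eqref{eq:serre}, $U_\A^-$ or the bar involution. They do
not enter $e_i'$ or $\tilde f_i$ for real $i$. For imaginary $i$, the operator
$\tilde f_i$ is left multiplication by $f_i$.
\end{proof}

For geometrically defined canonical bases, a statement of this kind is due to Li and
Lin \cite{LL}. We shall use the following theorem, with the base ring specialized to
$\mathbb C$ as in Remark~\ref{rem:base}.

\begin{theorem}[\cite{KKP}]\label{thm:KKP}
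Suppose that no $a_{ii}$ is zero. Take \eqref{eq:geom} and
$\cP_i=(u-v)^{1-a_{ii}/2}$. Under the isomorphism $U_\A^-\simeq[\Proj(R)]$,
$f_\nu\mapsto[Re(\nu)]$, the classes of the indecomposable projective modules are the
elements $q^sG(b)$ with $s\in\Z$ and $b\in B(\infty)$.
\end{theorem}

The convention for the order of the factors in $f_\nu$ is immaterial here. Indeed,
reversing the order of the strands and multiplying each crossing of two $i$-strands
by $(-1)^{a_{ii}/2}$ is an automorphism of this algebra.

\begin{theorem}\label{thm:global}
Let $\mathtt A$ be any symmetric Borcherds-Cartan matrix. Take \eqref{eq:geom}, with
$\cP_i=1$ for real $i$ and $\cP_i=0$ for imaginary $i$. The isomorphism
$[\Proj(R^\Lambda)]\simeq V_\A(\Lambda)$ induces a bijection between the
indecomposable projective $R^\Lambda$-modules, up to isomorphism and degree shift,
and the lower global basis of $V(\Lambda)$.
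\end{theorem}

\begin{proof}
Fix $\beta$ with $|\beta|=n$, and let $R=R(\beta)$. Let $\mathtt A'$ be obtained from
$\mathtt A$ by replacing every imaginary diagonal entry by $-2N$, where $N>n^2$. Let
$R'$ be the algebra of Theorem~\ref{thm:KKP} for $\mathtt A'$ and $\beta$.

Call a crossing \emph{special} if its two strands have the same imaginary label. Let
$R^\circ$ be the graded algebra generated by the $e(\nu)$, the $x_k$ and the
non-special crossings $\tau_ke(\nu)$, subject to those defining relations of $R$ in
which no special crossing occurs. These relations and the degrees of these generators
are the same for $R$ and $R'$. So we have graded homomorphisms
\[
R\longleftarrow R^\circ\longrightarrow R' .
\]
Straightening a word without special crossings never creates a special crossing.
Hence $R^\circ$ is spanned by those elements of Proposition~\ref{prop:basis} that have
none. It follows that both maps are injective, and that their images are spanned by
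these basis elements.

The relations of $R$ are homogeneous for the number of special crossings, and this
number is bounded on the basis. Therefore $R=R^\circ\oplus\mathfrak n$ for a nilpotent
ideal $\mathfrak n$. Consequently, induction gives an isomorphism
$[\Proj(R^\circ)]\simeq[\Proj(R)]$ that preserves indecomposability. In $R'$, a basis
element with a special crossing has degree at least $2N-n(n-1)>0$. So $R'$ and
$R^\circ$ have the same degree zero part.

Write $1$ as a sum of primitive orthogonal idempotents in this degree zero part, and
let $\mathbf e$ be one of them. Then $R\mathbf e$ and $R'\mathbf e$ are
indecomposable. Every indecomposable projective $R^\Lambda(\beta)$-module is a shift
of $R^\Lambda(\beta)\mathbf e$ for such an $\mathbf e$. By
Proposition~\ref{prop:gen}(ii) applied to $R$, we can write
\[
[R^\circ\mathbf e]=\sum_{\nu\in I^\beta}b_\nu\,[R^\circ e(\nu)],\qquad b_\nu\in\QQ(q).
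\]
Induce this identity to $R'$. By Theorem~\ref{thm:KKP}, we get
$\sum_\nu b_\nu f_\nu=q^sG(b)$ for some $s$ and $b$. By Lemma~\ref{lem:indep}, $G(b)$
is also a global basis element for $\mathtt A$. Now induce the same identity to
$R^\Lambda(\beta)$ and use \eqref{eq:mono}:
\[
[R^\Lambda(\beta)\mathbf e]=q^{-\delta(\beta)}\sum_\nu b_\nu f_\nu v_\Lambda
=q^{s-\delta(\beta)}G(b)v_\Lambda .
\]
Thus the class of each indecomposable projective module is a power of $q$ times an
element of the global basis. Both families are bases of $V(\Lambda)$, so the
correspondence is bijective.
\end{proof}

\end{document}
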